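\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\rr}{\mathsf r}
\newcommand{\yy}{\mathsf y}
\newcommand{\bb}{\mathsf b}
\newcommand{\gr}{\mathsf g}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{The size of spectral pollution in substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Band, Beckus, Pogorzelski and Tenenbaum showed that a pure line defect causes spectral pollution of positive Lebesgue measure for a potential designed to detect the defect. We replace this sufficient condition by necessary and sufficient ones: for continuous coefficients and all subshifts over $\Z^d$, and for pattern equivariant coefficients and all primitive block substitutions on $\Z^2$. We also treat potentials given in advance. For the table tiling, essential pollution beyond either end of the spectrum forces pollution of positive measure, for every pattern equivariant potential. This yields positive measure for single-letter potentials at weak and at strong coupling, and for the example in which the effect was found numerically.
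\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This work starts from a numerical observation of Band, Beckus, Pogorzelski and Tenenbaum \cite{BBPT}. When the table tiling substitution is iterated on a constant configuration, the spectra of the resulting periodic Schr\"odinger operators stay visibly too thick. They prove that the excess can have positive Lebesgue measure. Their proof needs a pure line defect, and it uses a potential that vanishes identically on the substitution subshift. We determine which defects allow such an excess, and we prove that it occurs for the potential of the numerical experiment.

Let $\Aa$ be a finite alphabet and write $\tau_x\omega:=\omega(\cdot+x)$ for $\omega\in\Aa^{\Z^d}$. A \emph{subshift} is a non-empty, closed, translation invariant subset of $\Aa^{\Z^d}$. An \emph{operator of finite range} is a family of self-adjoint operators
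\[
(H_\omega\psi)(x)=\sum_{z\in B}t_z(\tau_x\omega)\psi(x+z),\qquad \psi\in\ell^2(\Z^d),\quad \omega\in\Aa^{\Z^d},
\]
with $B$ finite and all $t_z$ continuous. It is \emph{pattern equivariant} if the $t_z$ are locally constant. The main case is $H=\Delta+V$, where $\Delta$ is the adjacency operator of $\Z^d$ and the potential $V:\Aa^{\Z^d}\to\R$ acts by multiplication with $V(\tau_x\omega)$. For subshifts $\Omega\subseteq\Omega'$ set
\[
\sigma(H_\Omega):=\overline{\bigcup_{\omega\in\Omega}\sigma(H_\omega)},\qquad
\Pi(H):=\sigma(H_{\Omega'})\setminus\sigma(H_\Omega).
\]
We call $\Pi(H)$ the \emph{pollution}.

A \emph{block substitution} $S$ on $\Z^2$ replaces each letter by a $k_1\times k_2$ block, with $k_1,k_2\ge2$. We always assume that $S$ is \emph{primitive}: for some $n$, each $S^n(a)$ contains all letters. A patch is \emph{legal} if each of its finite parts occurs in some $S^n(a)$. The legal configurations form a uniquely ergodic subshift $\Omega(S)$, and every finite legal patch occurs in each of them with bounded gaps, see \cite{BG}.

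For an initial configuration $\omega_0$, the subshifts $\overline{\Orb(S^n(\omega_0))}$ converge in the Hausdorff metric along the residue classes of $n$ modulo some $\ell$ \cite[Thm.~3.6]{BBPT}. We call the limits $\Omega_j$, $j\in\Z/\ell\Z$, the \emph{limit subshifts}. They contain $\Omega(S)$. In this setting we take $\Omega=\Omega(S)$, let $\Omega'$ be a limit subshift, and write $\Sigma:=\sigma(H_{\Omega(S)})$. Then $\Pi(H)$ is the part of the corresponding limit of $\sigma(H_{S^n(\omega_0)})$ that lies outside $\Sigma$.

With $T:=\{-1,0\}^2$, the \emph{defect set} of a configuration is
\[
\Dd(\omega):=\{x\in\Z^2\mid \omega|_{x+T}\text{ is not legal}\}.
\]
A \emph{pure line defect} means that $\Dd(\omega)$ is exactly one row or column. We say that $\omega$ has a \emph{syndetic line defect} if $\Dd(\omega)$ contains a relatively dense subset of a row or column.

\subsection{Table tiling}
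The table tiling substitution \cite{Rob} acts on $\Aa=\{\rr,\yy,\bb,\gr\}$ by
\begin{equation}\label{eq:table}
\rr\mapsto\begin{pmatrix}\yy&\rr\\ \gr&\rr\end{pmatrix},\qquad
\yy\mapsto\begin{pmatrix}\rr&\bb\\ \yy&\yy\end{pmatrix},\qquad
\bb\mapsto\begin{pmatrix}\bb&\yy\\ \bb&\gr\end{pmatrix},\qquad
\gr\mapsto\begin{pmatrix}\gr&\gr\\ \rr&\bb\end{pmatrix}.
\end{equation}
A map $v:\Aa\to\R$ defines the \emph{single-letter potential} $V(\omega)=v(\omega(0))$, and we write $\Delta+v$ for the operator. The computation in \cite[Fig.~2]{BBPT} uses
\begin{equation}\label{eq:numerics}
\omega_0\equiv\rr,\qquad \bigl(v(\rr),v(\yy),v(\bb),v(\gr)\bigr)=(0,9,18,27).
\end{equation}
For these data, Theorem~\ref{thm:table} gives
\[
\Leb\bigl(\Pi(\Delta+v)\bigr)>0
\]
for both limit subshifts. It gives the same conclusion for $\Delta+\lambda v$, for every injective $v$ and every constant $\omega_0$, when $|\lambda|>0$ is sufficiently small or sufficiently large.

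These operators do not separate into one-dimensional ones, so the argument of \cite[Thm.~2.9]{BBPT} does not apply. We use instead that the configuration within distance $2^n$ of the defect line has period $3\cdot2^n$ along the line. The resulting principle has no condition on the size of the potential. For every pattern equivariant $V$, every $\omega_0$ and every $\rho\in\Omega'$, the operator $H=\Delta+V$ satisfies
\[
\sigma_{\mathrm{ess}}(H_\rho)\not\subseteq[\min\Sigma,\max\Sigma]
\quad\Longrightarrow\quad \Leb(\Pi(H))>0 .
\]
Theorem~\ref{thm:sides} proves this for a class of substitutions that contains the table tiling.

\subsection{A Cantor defect}
An infinite defect need not resemble a line. Consider $\omega_0\equiv1$ and
\[
0\mapsto\begin{pmatrix}0&0&0\\0&1&0\\0&0&0\end{pmatrix},\qquad
1\mapsto\begin{pmatrix}1&0&1\\0&0&0\\1&0&1\end{pmatrix}.
\]
A $T$-patch is legal exactly when it contains at most one $1$. The defects of $S^n(\omega_0)$ lie along the sides of the blocks $S^n(1)$, and these sides are the words generated by $1\mapsto101$, $0\mapsto000$. Hence $\Omega'\setminus\Omega(S)$ is uncountable. There is no syndetic line defect, because runs of zeros of any given length recur with bounded gaps in these words.

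By \cite[Prop.~2.8]{BBPT}, the essential spectrum can change in this example. Our results show that the pollution has Hausdorff dimension zero for every pattern equivariant operator, although it contains an interval for some continuous potential.

\subsection{Summary and outlook}
The results of \cite{BBPT} cover two extremes. A point defect leaves the essential spectrum unchanged \cite[Thm.~2.2]{BBPT}, and a pure line defect can change the measure \cite[Thm.~2.9]{BBPT}. Tenenbaum \cite{Ten} has since described by automata when such defects occur. We prove two dichotomies that cover all defects.
\begin{itemize}
\item Let $\Omega\subseteq\Omega'$ be any subshifts over $\Z^d$. Some continuous potential produces an interval of pollution if $\Omega'\setminus\Omega$ is uncountable or contains a configuration with a non-zero period. Otherwise the pollution of every operator of finite range is countable (Theorem~\ref{thm:cont}).
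\item Let $S$ be a block substitution on $\Z^2$. Some pattern equivariant potential produces an interval of pollution if $\Omega'$ contains a syndetic line defect. Otherwise the pollution of every pattern equivariant operator has Hausdorff dimension zero (Theorem~\ref{thm:pe}).
\end{itemize}
Neither statement requires $\Omega'$ to be generated by fixed points of $S$.

The results for given potentials rest on Theorem~\ref{thm:line}, which concerns limit-periodic line defects. For limit-periodic operators on $\Z$, positive measure is known when the periodic approximations converge superexponentially, or exponentially with a large enough rate, see \cite{DF,FL,GS}. In our setting the rate is the decay rate transversal to the defect, and it can be arbitrarily small. We combine the usual summation of band losses with a determinant bound, in the manner of the Craig--Simon proof of log-H\"older continuity of the density of states \cite{CS}.

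Some cases remain open. Theorem~\ref{thm:line} uses positivity of a ground state and does not apply in interior gaps. Theorem~\ref{thm:table} leaves out intermediate couplings. For the potential in \eqref{eq:numerics} it covers the initial letters $\rr$ and $\gr$, but not $\yy$ and $\bb$.

\section{Spectral results}

Distances refer to the maximum norm, and $B(x,L)$ is the closed ball. The restriction of an operator to $\Lambda\subseteq\Z^d$ is its compression to $\ell^2(\Lambda)$. We use the following known facts about operators of finite range.
\begin{enumerate}[(F1)]
\item The map $\Omega\mapsto\sigma(H_\Omega)$ is continuous in the Hausdorff metrics \cite{BBdN}.
\item Let $L(\omega)$ be the subshift of all limits of $\tau_x\omega$ along sequences $|x|\to\infty$. Then $\sigma_{\mathrm{ess}}(H_\omega)=\sigma(H_{L(\omega)})$. This is the self-adjoint case of the limit operator theorem \cite{RRS}.
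\item (Combes--Thomas, see \cite[Ch.~10]{AW}.) If $K$ is a self-adjoint matrix of finite range on a subset of $\Z^d$ and $\dist(E,\sigma(K))\ge\eta>0$, then $\|1_X(K-E)^{-1}1_Y\|\le Ce^{-c\dist(X,Y)}$. The constants $C,c>0$ depend only on $\eta$, $d$, the range, and a bound on the off-diagonal entries.
\item (Shnol, see \cite{Han}.) The energies $E$ for which $H_\omega\psi=E\psi$ has a non-zero polynomially bounded solution form a dense subset of $\sigma(H_\omega)$.
\end{enumerate}
Conjugation by $(-1)^{x_1+\dots+x_d}$ turns $\Delta-V$ into $-(\Delta+V)$. For these operators it therefore suffices to study the upper end of the spectrum.

\subsection{Continuous coefficients}
Intervals are always understood to have positive length.

\begin{theorem}\label{thm:cont}
Let $\Omega\subseteq\Omega'\subseteq\Aa^{\Z^d}$ be subshifts and $U:=\Omega'\setminus\Omega$. The following are equivalent.
\begin{enumerate}[(i)]
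\item $U$ is uncountable, or $\tau_x\omega=\omega$ for some $\omega\in U$ and $x\ne0$.
\item $\Pi(\Delta+V)$ contains an interval for some continuous $V$ that vanishes on $\Omega$.
\item $\Pi(H)$ is uncountable for some operator $H$ of finite range.
\end{enumerate}
\end{theorem}

If $\rho$ has a pure line defect, the closure of its orbit along the line avoids $\Omega$. This closure contains a minimal set for the translation along the line, which is finite or uncountable. So (i) holds for $\Omega'=\Omega\cup\overline{\Orb(\rho)}$, the situation of \cite[Thm.~2.9]{BBPT}.

We begin with the uncountable case, where the operator on $\Omega$ can be prescribed. Filling gaps by successive small shifts of the potential is a known device for ergodic operators, compare \cite{ADZ,AD}.

\begin{lemma}\label{lem:fill}
Let $U$ be uncountable, $H$ of finite range, and $K\subseteq\R$ compact and non-empty. There is a continuous potential $W$ vanishing on $\Omega$ with $K\subseteq\sigma((H+W)_{\Omega'})$.
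\end{lemma}

\begin{proof}
Let $U^*$ consist of the points of $U$ all of whose neighborhoods meet $U$ in an uncountable set. This set is invariant, and $U\setminus U^*$ is countable. Put
\[
\kappa(H):=\max_{E\in K}\ \inf_{\omega\in U^*}\dist(E,\sigma(H_\omega)).
\]
Suppose that $\kappa(H)<\eps$, and let $E_1,\dots,E_N$ be $\eps/4$-dense in $K$. There are $\omega_i\in U^*$, numbers $E_i'$, and finitely supported unit vectors $\psi_i$ with
\[
|E_i-E_i'|<\eps,\qquad \|(H_{\omega_i}-E_i')\psi_i\|<\eps/4 .
\]
The second condition is open in $\omega_i$, so we can choose the $\omega_i$ in distinct orbits. The finite sets $\{\tau_x\omega_i\mid x\in\supp\psi_i\}$ are then disjoint from each other and from $\Omega$. By Tietze's theorem, there is a continuous $W_1$ with $\|W_1\|_\infty\le\eps$ that equals $E_i-E_i'$ on the $i$-th set and vanishes on $\Omega$. The vectors $\psi_i$ show that $\kappa(H+W_1)<\eps/2$.

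Iteration gives a uniformly convergent series $W=\sum_nW_n$ with $\kappa(H+W)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
(i)$\Rightarrow$(ii). If $U$ is uncountable, apply Lemma~\ref{lem:fill} to $\Delta$ and an interval disjoint from $[-2d,2d]$.

Now let $U$ be countable and let $\omega\in U$ have stabilizer $\Gamma\neq\{0\}$. By Baire's theorem, $\overline{\Orb(\omega)}\setminus\Omega$ has an isolated point. This point belongs to the dense orbit, so $\omega$ is isolated in $\overline{\Orb(\omega)}$. Choose a clopen set $O$ that is disjoint from $\Omega$ and meets $\overline{\Orb(\omega)}$ exactly in $\omega$. For $V=\lambda1_O$ with $\lambda>0$, we get $H_\omega=\Delta+\lambda1_\Gamma$.

For $E>2d$, let $G_E$ be the restriction of $(E-\Delta)^{-1}$ to $\Gamma$. By the Birman--Schwinger principle, $E\in\sigma(H_\omega)$ if and only if $1/\lambda\in\sigma(G_E)$. The positive operator $G_E$ is the convolution on $\Gamma\cong\Z^m$, $m\ge1$, with a strictly positive summable kernel. Its spectrum is the range of a non-constant continuous function on a torus. It is therefore an interval, whose endpoints depend continuously on $E$. If $1/\lambda$ is an interior point of $\sigma(G_{2d+1})$, then $\Pi(\Delta+V)$ contains a neighborhood of $2d+1$.

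(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Suppose that (i) fails and let $E\in\Pi(H)$. The intersection of a chain of subshifts is a Hausdorff limit of members of the chain. By (F1) and Zorn's lemma, there is a subshift $Y\subseteq\Omega'$ that is minimal with the property $E\in\sigma(H_Y)$.

The set $Y\cap U$ is non-empty, countable and open in $Y$, so it contains an isolated point $\omega$ of $Y$. Then $Y':=Y\setminus\Orb(\omega)$ is closed and invariant. It contains $L(\omega)$, since the points $\tau_x\omega$ are distinct and isolated. Minimality gives $E\notin\sigma(H_{Y'})$. Hence $E\in\sigma(H_\omega)$, and $E\notin\sigma_{\mathrm{ess}}(H_\omega)$ by (F2). Thus $\Pi(H)$ lies in the union of the discrete spectra of the countably many operators $H_\omega$, $\omega\in U$.
\end{proof}

\subsection{Limit-periodic line defects}
In this subsection, $H=\Delta+V$ is a single operator with bounded $V:\Z^2\to\R$. Fix integers $k\ge2$, $p\ge1$ and $R\ge0$, and assume that for all $n\in\N$,
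\begin{equation}\label{eq:LP}
V(x+p_ne_2)=V(x)\quad\text{on }\Lambda_n:=\{x\in\Z^2\mid |x_1|<k^n\},\qquad\text{where }p_n:=pk^n .
\end{equation}
Let $H_n$ be the restriction of $H$ to $\Lambda_n$, and $H_\infty:=H$. For operators and vectors, the superscripts $\inn$ and $\out$ denote the further restriction to $|x_1|\le R$ and to $|x_1|>R$.

\begin{theorem}\label{thm:line}
Assume \eqref{eq:LP} and $E_*:=\max\sigma(H)>\max\sigma(H^\out)$. Then
\[
\Leb\bigl(\sigma(H)\cap[E_*-\eps,E_*]\bigr)>0\qquad\text{for all }\eps>0 .
\]
\end{theorem}

We first compare $H$ with the periodic operators $H_n$.

\begin{lemma}\label{lem:bands}
Assume \eqref{eq:LP}. Let $J\subseteq\R$ be compact with $\dist(J,\sigma(H_m^\out))\ge\eta>0$ for all $m\le\infty$. There are $C,c,n_0>0$, depending only on $k,p,R,\eta$, such that the following holds for $n\ge n_0$.
\begin{enumerate}[(a)]
\item If $n\le m,m'\le\infty$ and $E\in\sigma(H_m)\cap J$, then $\dist(E,\sigma(H_{m'}))\le Ce^{-ck^n}$.
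\item $\Leb(\sigma(H_n)\cap J)\le\Leb(\sigma(H)\cap J)+Ce^{-ck^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\psi\in\ell^2(\Lambda_m)$ be a unit vector with $\|(H_m-E)\psi\|\le s$. Then
\[
(H_m^\out-E)\psi^\out=-(\Delta\psi^\inn)^\out+O(s).
\]
By (F3), the part of $\psi$ in $\{|x_1|\ge k^n-1\}$ has norm at most $Ce^{-ck^n}+s/\eta$. The commutator in
\[
(H-E)1_{\Lambda_n}\psi=1_{\Lambda_n}(H_m-E)\psi+[\Delta,1_{\Lambda_n}]\psi
\]
involves only this part. Use $1_{\Lambda_n}\psi$ as a trial vector for $H_{m'}$ and let $s\to0$.

(b) Let $\eps_n$ be the bound in (a). By Floquet theory, $\sigma(H_m)$ is a union of at most $N_m:=2pk^{2m}$ bands. So (a) yields
\[
\Leb(\sigma(H_m)\cap J)\le\Leb(\sigma(H_{m+1})\cap J)+2N_{m+1}\eps_m .
\]
Also, $\sigma(H_m)\cap J$ lies in the $\eps_m$-neighborhood of the closed set $\sigma(H)$. Therefore
\[
\limsup_{m\to\infty}\Leb(\sigma(H_m)\cap J)\le\Leb(\sigma(H)\cap J).
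\]
Sum over $m\ge n$ and adjust the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $\gamma:=E_*-\max\sigma(H^\out)$. Suppose that $\sigma(H)\cap J$ is a null set for $J=[E_*-\eps,E_*]$, where we may assume $\eps<\gamma$. Restriction does not increase the maximum of the spectrum, so Lemma~\ref{lem:bands} applies. Constants below may depend on $V$ and $\eps$, but not on $n$ or $m$.

\smallskip
\underline{Step 1: The top bands are thin.}
The top Floquet band of $H_n$ is connected. By Lemma~\ref{lem:bands}, its right endpoint is within $Ce^{-ck^n}$ of $E_*$, and its intersection with $J$ has measure at most $Ce^{-ck^n}$. For large $n$ it is therefore contained in $[E_*-2Ce^{-ck^n},E_*]$.

Fix a large $m$ and put $P:=p_m$. Let $\mathcal H$ be the space of functions on $\Lambda_m$ with $\psi(x+Pe_2)=-\psi(x)$, with the inner product taken over one period. The form
\[
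Q(\psi):=\langle\psi,(E_*-H_m)\psi\rangle
\]
is non-negative on $\mathcal H$, and $Q(\psi^\out)\ge\gamma\|\psi^\out\|^2$. For $n\le m$, the functions in $\mathcal H$ supported in $\Lambda_n$ split into $P/p_n$ Floquet fibers of $H_n$. Take a top eigenvector in each fiber. For large $n$, these span a subspace $\mathcal V_n$ with
\begin{equation}\label{eq:Vn}
\dim\mathcal V_n=P/p_n,\qquad Q(\psi)\le2Ce^{-ck^n}\|\psi\|^2\quad\text{for }\psi\in\mathcal V_n .
\end{equation}
Since $\sqrt Q$ is a seminorm, $\sqrt\gamma\,\|\psi^\out\|\le\sqrt{Q(\psi)}+\|E_*-H\|^{1/2}\|\psi^\inn\|$. For large $n$ this gives
\begin{equation}\label{eq:core}
\|\psi\|\le C'\|\psi^\inn\|\qquad\text{for }\psi\in\mathcal V_n .
\end{equation}

\smallskip
\underline{Step 2: A determinant bound.}
By the Perron--Frobenius theorem, there is a $P$-periodic function $h>0$ on $\Lambda_m$ with $H_mh=E'h$, and $E'\le E_*$. Thus $\sum_{z\sim x}h(z)/h(x)=E'-V(x)$, where $z\sim x$ runs over the neighbors of $x$ in $\Lambda_m$. In particular, each of these ratios is at most $M:=E_*-\inf V$, and $M\ge1$. Expanding the squares shows that
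\[
Q(\psi)\ge\langle\psi,(E'-H_m)\psi\rangle
=\sum_{\{x,z\}}\left|\sqrt{\frac{h(z)}{h(x)}}\,\psi(x)-\sqrt{\frac{h(x)}{h(z)}}\,\psi(z)\right|^2,
\]
where the sum runs over the edges of $\Lambda_m$ modulo $Pe_2$.

Keep only the vertical edges in the $\nu:=2R+1$ inner columns. Then $Q(\psi)\ge\|D\psi^\inn\|^2$, where $D$ acts on the column $x_1=i$ by
\[
(D\phi)(t)=a_t\phi(t)-a_t^{-1}\phi(t+1),\qquad a_t:=\sqrt{\frac{h(i,t+1)}{h(i,t)}},\qquad 0\le t<P,
\]
with $\phi(P)=-\phi(0)$. On each column, the determinant is $\prod_ta_t+\prod_ta_t^{-1}=2$. Hence the eigenvalues $\mu_1\le\dots\le\mu_{\nu P}$ of $D^*D$ satisfy
\begin{equation}\label{eq:det}
\prod_j\mu_j\ge1,\qquad \mu_j\le4M .
\end{equation}

\smallskip
\underline{Step 3: Summation over scales.}
By \eqref{eq:Vn}, \eqref{eq:core} and the min-max principle, there are $n_1$ and $c'>0$ such that $\mu_j\le e^{-c'k^n}$ whenever $n_1\le n\le m$ and $j\le P/p_n$. With \eqref{eq:det} we obtain
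\[
0\le\frac1P\sum_j\log\mu_j
\le\nu\log(4M)-\sum_{n=n_1}^{m-1}\Bigl(\frac1{p_n}-\frac1{p_{n+1}}\Bigr)c'k^n
\le\nu\log(4M)-\frac{c'(m-n_1)}{2p}.
\]
This is false for large $m$.
\end{proof}

\section{Structural defects of block substitutions}

Let $S$ be a primitive block substitution on $\Z^2$. By continuity of $S$, the limit subshift $\Omega_{j+1}$ consists of the translates of the configurations in $S(\Omega_j)$. So we can desubstitute any $\omega\in\Omega_j$ repeatedly, and write it as a translate of $S^n(\omega^{(n)})$ with $\omega^{(n)}\in\Omega_{j-n}$. The supports of the images of the letters of $\omega^{(n)}$ are called \emph{$n$-cells}. They form nested rectangular grids.

At most one vertical and one horizontal grid line belong to all these grids. We call them the \emph{seams} of $\omega$. A finite rectangle that is not cut by a seam lies in a single $n$-cell for large $n$, and so carries a legal patch. In particular, $\Dd(\omega)$ is contained in the union of one row and one column.

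\subsection{Syndetic line defects}

\begin{theorem}\label{thm:pe}
Let $\Omega'$ be a limit subshift of a primitive block substitution on $\Z^2$.
\begin{enumerate}[(a)]
\item If some configuration in $\Omega'$ has a syndetic line defect, there is a pattern equivariant $V$ vanishing on $\Omega(S)$ such that $\Pi(\Delta+\lambda V)$ contains an interval for every $\lambda\neq0$.
\item Otherwise, $\Pi(H)$ has Hausdorff dimension zero for every pattern equivariant operator $H$ of finite range.
\end{enumerate}
\end{theorem}

A set is \emph{$s$-connected} if any two of its points are joined within the set by steps of length at most $s$.

\begin{lemma}\label{lem:perc}
Suppose that, for some $s$, the sets $\Dd(\omega)$ with $\omega\in\bigcup_j\Omega_j$ contain arbitrarily large $s$-connected subsets. Then every $\Omega_j$ contains a configuration $\xi$ for which $\Dd(\xi)$ is a relatively dense subset of a single row or column.
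\end{lemma}

\begin{proof}
By compactness, some $\Omega_j$ contains a configuration whose defect set has an infinite $s$-connected subset. This subset contains an infinite self-avoiding path with steps of length at most $s$. The path lies in the union of a row and a column, so it eventually stays on one half-line. A limit of translates along this half-line is a configuration $\xi\in\Omega_j$ as required.

It remains to pass from $j$ to $j+1$. Let $x\in\Dd(\xi)$ and $m:=\#\Aa^T$. Starting from $P_0=\xi|_{x+T}$, choose $2\times2$ patches $P_i$ of $\xi^{(i)}$, $0\le i\le m$, each located inside the image of the next. All are illegal, and two of them agree up to translation. Hence $S^n(P_m)$ contains an illegal $2\times2$ patch for infinitely many $n$. It then does so for all $n$, because images of legal patches are legal.

Taking $n=m+1$, we find a defect of $S(\xi)\in\Omega_{j+1}$ within a uniformly bounded distance of $(k_1x_1,k_2x_2)$. Thus $\Dd(S(\xi))$ has an infinite $s'$-connected subset for some $s'$, and the first paragraph applies again.
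\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pe}]
(a) Take $\xi\in\Omega'$ from Lemma~\ref{lem:perc}, say with $\Dd(\xi)\subseteq\Z e_2$ and gaps at most $s$. Let $V(\omega)=1$ if $te_2\in\Dd(\omega)$ for some $0\le t\le s$, and $V(\omega)=0$ otherwise. Then $H=\Delta+\lambda V$ has $\Sigma=[-4,4]$ and $H_\xi=\Delta+\lambda1_{\Z e_2}$. Separating variables as in \cite[Thm.~2.9]{BBPT}, we get
\[
\sigma(H_\xi)\supseteq\operatorname{sgn}(\lambda)\sqrt{4+\lambda^2}+[-2,2].
\]
This interval is not contained in $\Sigma$.

(b) Choose $R$ such that row $x$ of the matrix $H_\omega$ is supported in $B(x,R)$ and depends only on $\omega|_{B(x,R)}$. Fix $\eta>0$. Let $n$ be large and $L:=2^{n-2}$.

For $\omega\in\Omega'$, call an $n$-cell \emph{bad} if its letter belongs to an illegal $2\times2$ patch of $\omega^{(n)}$, and \emph{good} otherwise. A \emph{cluster} is a maximal connected union of bad cells, where cells that share a corner count as adjacent. By Lemma~\ref{lem:perc} with $s=3$, the number of cells in a cluster is bounded independently of $\omega$ and $n$. The restriction $H_\Lambda$ of $H_\omega$ to a cluster $\Lambda$ is determined, up to translation, by the letters of its cells and of the adjacent cells. Hence the set $Z_n$ of all eigenvalues of all these matrices, for all $\omega\in\Omega'$, satisfies
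\begin{equation}\label{eq:Zn}
\#Z_n\le C(k_1k_2)^n .
\end{equation}

Let $H_\omega\psi=E\psi$ with $\dist(E,\Sigma)>\eta$. If $x$ lies in a good cell, then $B(x,L)$ lies in a $2\times2$ block of cells that contains the cell of $x$. So $\omega$ agrees on $B(x,L)$ with some $\omega'\in\Omega(S)$. For $\chi=1_{B(x,L-2R)}$, the vector $(H_{\omega'}-E)\chi\psi=[H_\omega,\chi]\psi$ vanishes on $B(x,L-3R)$. By (F3), there is $c=c(\eta,H)>0$ such that, for large $n$,
\begin{equation}\label{eq:good}
|\psi(x)|\le e^{-2c2^n}\max_{B(x,L)}|\psi| .
\end{equation}

Assume in addition that $\dist(E,Z_n)>e^{-c2^n}$. On a cluster $\Lambda$ we have
\[
1_\Lambda\psi=-(H_\Lambda-E)^{-1}1_\Lambda H_\omega(1-1_\Lambda)\psi .
\]
The right side involves only values of $\psi$ in good cells adjacent to $\Lambda$, and $\#\Lambda\le C(k_1k_2)^n$. Together with \eqref{eq:good}, this shows for large $n$ that there is a radius $L'$ with
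\[
|\psi(x)|\le\tfrac12\max_{B(x,L')}|\psi|\qquad\text{for all }x\in\Z^2 .
\]
Iterating, we see that $\psi=0$ if $\psi$ is polynomially bounded.

The conditions on $E$ define an open set independent of $\omega$. By (F4), this set is disjoint from $\sigma(H_{\Omega'})$. So by \eqref{eq:Zn}, the set $\{E\in\Pi(H)\mid\dist(E,\Sigma)>\eta\}$ is covered by $C(k_1k_2)^n$ intervals of length $2e^{-c2^n}$, for every large $n$. It therefore has dimension zero. Finally, take the union over $\eta=1,\frac12,\frac13,\dots$.
\end{proof}

\subsection{Substitutions with periodic sides}
We say that $S$ has \emph{periodic sides} if $k_1=k_2=:k$ and there is a $p$ such that the four sides of every block $S^n(a)$ are words of period $p$. The table tiling has this property with $p=3$, see Section~\ref{sec:geom}.

\begin{theorem}\label{thm:sides}
Let $S$ have periodic sides, let $\Omega'$ be a limit subshift, and let $H=\Delta+V$ be pattern equivariant. If $\sigma_{\mathrm{ess}}(H_\rho)\not\subseteq[\min\Sigma,\max\Sigma]$ for some $\rho\in\Omega'$, then $\Leb(\Pi(H))>0$.
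\end{theorem}

For example, suppose that $\Dd(\rho)$ is infinite and add to $V$ a large multiple of the indicator of illegal $T$-patches. As in \cite[Prop.~2.8]{BBPT}, this keeps the operator on $\Omega(S)$ fixed and creates essential spectrum above $\Sigma$. By Theorem~\ref{thm:sides}, it also increases the Lebesgue measure.

\begin{proof}
We may assume that $\max\sigma_{\mathrm{ess}}(H_\rho)>\max\Sigma$. By (F2), there is $\xi=\lim_i\tau_{x^{(i)}}\rho$ with $|x^{(i)}|\to\infty$ and $\max\sigma(H_\xi)>\max\Sigma$. Since $\xi$ is not legal, a subsequence of the $x^{(i)}$ stays at a fixed offset from a seam of $\rho$. After translations, and possibly an exchange of coordinates, this seam separates the columns $-1$ and $0$, and $x^{(i)}\in\Z e_2$. Then $\xi$ is legal on each of the half-planes $x_1<0$ and $x_1\ge0$.

Consider a finite vertical string of $n$-cells of $\rho$ that borders this seam and does not cross a horizontal seam. For large $m$ it runs along a side of a single $m$-cell. Its letters form part of a side of some $S^{m-n}(a)$, so they have period $p$. Hence $\xi$ has vertical period $pk^n$ on $-k^n\le x_1<k^n$.

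As $V$ is locally constant, $x\mapsto V(\tau_x\xi)$ satisfies \eqref{eq:LP} once $p$ is multiplied by a suitable power of $k$. For large $R$, the operator $H_\xi^\out$ is a direct sum over two half-planes, and every finite restriction of either summand also occurs in an operator over $\Omega(S)$. So $\max\sigma(H^\out_\xi)\le\max\Sigma$, and Theorem~\ref{thm:line} applies.
\end{proof}

\begin{remark}
The assumption on the sides cannot be dropped. Let $S$ be the product of the horizontal substitution $S_1:a\mapsto aba,\ b\mapsto bab$ and the aperiodic vertical substitution $S_2:0\mapsto001,\ 1\mapsto110$. Take $\omega_0\equiv(a,0)$. Let $V$ be the second component of the letter at the origin, plus the indicator of the horizontal word $aa$ there. Separation of variables gives
\[
\Sigma=[-2,2]+\Sigma_2,\qquad \sigma(H_{\Omega'})=\Sigma\cup(\sqrt5+\Sigma_2),
\]
where $\Sigma_2$ is the spectrum over $\Omega(S_2)$. This is a Cantor set of measure zero \cite{Lenz}. So there is essential pollution above $\Sigma$, but $\Leb(\Pi(H))=0$.
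\end{remark}

\section{Single-letter potentials on the table tiling}

Let $S$ be given by \eqref{eq:table}. We call $\rr$ and $\bb$ \emph{partners}, and likewise $\yy$ and $\gr$.

\begin{theorem}\label{thm:table}
Let $a$ be a letter with partner $a'$, let $\Omega'$ be a limit subshift for $\omega_0\equiv a$, and let $v:\Aa\to\R$.
\begin{enumerate}[(a)]
\item If the four values of $v$ differ pairwise by at least $8$, and $v(a)$ is the largest or the smallest of them, then $\Leb(\Pi(\Delta+v))>0$. This includes \eqref{eq:numerics}.
\item If $v(a)\ne v(a')$, then $\Leb(\Pi(\Delta+\lambda v))>0$ for all sufficiently small $|\lambda|>0$.
\item There is an absolute constant $\delta_0$ such that $\Leb(\Pi(\Delta+v))>1/3$ whenever $|v(a)-v(c)|\ge\delta_0$ for all $c\ne a$.
\end{enumerate}
\end{theorem}

\subsection{The defect line}\label{sec:geom}
The rule \eqref{eq:table} commutes with the counterclockwise quarter turn combined with the relabeling $\rr\to\gr\to\bb\to\yy\to\rr$. We may therefore take $a=\rr$.

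Read from top to bottom, left sides evolve by $\rr\mapsto\yy\gr$, $\yy\mapsto\rr\yy$, $\gr\mapsto\gr\rr$, $\bb\mapsto\bb\bb$. This sends $\rr\yy\gr$ to $\yy\gr\rr\yy\gr\rr$. So the left side of $S^n(c)$ is constant for $c=\bb$, and is a subword of $(\rr\yy\gr)^\infty$ otherwise. By symmetry, $S$ has periodic sides with $p=3$, and the right side of $S^n(\rr)$ is constantly $\rr$.

The \emph{dominoes} are the patches $(\rr\ \bb)$ and $\binom{\yy}{\gr}$. We call their images
\begin{equation}\label{eq:tables}
\begin{pmatrix}\yy&\rr&\bb&\yy\\ \gr&\rr&\bb&\gr\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\rr&\bb\\ \yy&\yy\\ \gr&\gr\\ \rr&\bb\end{pmatrix}
\end{equation}
\emph{tables}. Tables are unions of dominoes, so every legal patch is part of a domino tiling. Every $\omega\in\Omega(S)$ is a translate of the image of a legal configuration, and is thus tiled by tables.

Put $\xi_n:=\tau_{2^{n-1}e_2}S^n(\omega_0)$. Near the origin, this configuration consists of two adjacent copies of $S^n(\rr)$. Every accumulation point of $(\xi_n)$ therefore has the following properties:
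\begin{itemize}
\item it is legal on each of the half-planes $x_1<0$ and $x_1\ge0$;
\item column $-1$ is constantly $\rr$, and column $0$ reads $\cdots\rr\yy\gr\,\rr\yy\gr\cdots$ downwards.
\end{itemize}
In particular, the complement of column $-1$ is tiled by dominoes.

Fix such an accumulation point $\xi\in\Omega'$. Since $\xi_n=S^m(\xi_{n-m})$, for each $m$ the configuration $\xi$ is the $S^m$-image of another accumulation point. Hence $v\circ\xi$ satisfies \eqref{eq:LP} with $k=2$ and $p=3$. Moreover, the columns $-2$ and $-1$ of $\xi$ form a stack of blocks $S(\rr)$, and the rest of the plane is tiled by tables.

Let the \emph{comb} $\mathcal C$ consist of column $-1$ and the $\rr$-sites of column $0$, which we call its \emph{teeth}. Each tooth has a $\bb$ on its right. So no site outside $\mathcal C$ and adjacent to it carries the letter $\rr$.

With $R=1$, legality of the half-planes gives $\max\sigma(H_\xi^\out)\le\max\Sigma$. By Theorem~\ref{thm:line}, parts (a) and (b) follow once we show, after a change of sign if necessary, that
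\begin{equation}\label{eq:goal}
\max\sigma(H_\xi)>\max\Sigma .
\end{equation}

\subsection{Separated values}

\begin{proof}[Proof of Theorem~\ref{thm:table}(a)]
We may assume that $v(\rr)=0$ and $v(c)=-d_c<0$ for $c\ne\rr$. Put $d_*:=\min\{d_\yy,d_\gr\}$. Both $d_*$ and $d_\bb$ are at least $8$, and one of them is at least $16$.

Let $\omega\in\Omega(S)$. Within its table \eqref{eq:tables}, each $\rr$-site $x$ has one neighbor with letter $\bb$ and one with letter $\yy$ or $\gr$. No site is such a neighbor for two different $\rr$-sites. On these edges $\{x,z\}$, use
\[
2|\psi(x)\psi(z)|\le t|\psi(x)|^2+t^{-1}|\psi(z)|^2\qquad\text{with }t=\frac1{d_{\omega(z)}-1}.
\]
On all other edges, use $t=1$. In the resulting upper bound for $\langle\psi,H_\omega\psi\rangle$, a site with letter $c\ne\rr$ has coefficient at most $-d_c+3+(d_c-1)=2$. Hence
\[
\max\Sigma\le2+\frac1{d_\bb-1}+\frac1{d_*-1}\le E:=2.16+\frac1{d_*+3}.
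\]
The second inequality holds because
\[
\frac1{d_\bb-1}+\frac4{(d_*-1)(d_*+3)}\le\max\Bigl\{\frac17+\frac4{285},\ \frac1{15}+\frac4{77}\Bigr\}<0.16 .
\]

For $H_\xi$ we use a trial function of vertical period $6$. Let $\phi$ equal $3$ on the teeth, $7$ on the sites of column $-1$ next to a tooth, $6$ on the rest of that column, and $0$ elsewhere. Over one period,
\[
\|\phi\|^2=2(49+36+36+9)=260,\qquad \langle\phi,\Delta\phi\rangle=4(42+36+42+21)=564 .
\]
Choose $c\in\{\yy,\gr\}$ with $d_c=d_*$. In one period, column $-2$ has three $c$-sites, at which $\Delta\phi$ takes the values $7,6,6$. Column $0$ has two $c$-sites, at which $\Delta\phi=9$. The squares of these five values sum to $283$.

Let $\psi=\Delta\phi/(E+d_*)$ on these sites and $\psi=\phi$ elsewhere. Since $E<3$, over one period we have
\[
\langle\psi,(H_\xi-E)\psi\rangle\ge564-260E+\frac{283}{E+d_*}>564-260\cdot2.16>0 .
\]
Truncating $\psi$ to a large number of periods gives $\max\sigma(H_\xi)>E$. This proves \eqref{eq:goal}.
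\end{proof}

\subsection{Weak coupling}
At weak coupling, the defect acts like a $\delta$-potential on a line, which binds at order $\lambda^2$. The edge of $\Sigma$ may move at the same order. To compare the two effects we use correctors and their dual fields, as in homogenization theory \cite{JKO}.

\begin{proof}[Proof of Theorem~\ref{thm:table}(b)]
We may assume that $\lambda>0$, $\sum_cv(c)=0$, and $q:=\frac12(v(\rr)-v(\bb))>0$. Let $V(\omega)=v(\omega(0))$ and $H=\Delta+\lambda V$.

Along a configuration $\omega$, we identify a locally constant function $f$ with $x\mapsto f(\tau_x\omega)$. Write $\langle f\rangle$ for its integral against the invariant probability measure $\mu$ of $\Omega(S)$. By unique ergodicity, the averages of $f$ over large legal squares tend uniformly to $\langle f\rangle$. Put $\partial_jf(x)=f(x+e_j)-f(x)$ and $\nabla=(\partial_1,\partial_2)$, so that $\Delta=4-\nabla^*\nabla$.

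\smallskip
\underline{Step 1: Correctors.}
A table contains each letter twice, so $V$ sums to zero over it. On each table, $V$ is therefore $\nabla^*$ of a field supported on the internal edges. Fix such a field for each of the two types. This defines a field $F^0$ with $\nabla^*F^0=V$ on every legal configuration.

The field $F^0$ is locally constant. Indeed, by \eqref{eq:table}, three vertically consecutive $\rr$'s occur only in right columns of the blocks $S(c)$. Three horizontally consecutive $\yy$'s occur only in bottom rows. Both patterns recur with bounded gaps. So the blocks, and with them the tables, can be recognized locally.

Suppose that $G\in L^2(\mu;\R^2)$ is orthogonal to all fields $\nabla u$ and $(\partial_2^*w,-\partial_1^*w)$ with $u,w$ locally constant. Then $\nabla^*G=0$ and $\partial_2G_1=\partial_1G_2$. Hence $\nabla^*\nabla G_j=\partial_j\nabla^*G=0$, and $G$ is constant by ergodicity. These fields and the constants thus span a dense subspace.

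Given $\eps>0$, we can therefore subtract from $F^0$ a constant field and a field $(\partial_2^*w,-\partial_1^*w)$ to obtain locally constant $F$ and $u$ with $\nabla^*F=V$ and
\begin{equation}\label{eq:dual}
\langle|F|^2\rangle-2\langle Vu\rangle+\langle|\nabla u|^2\rangle=\langle|F-\nabla u|^2\rangle<\eps .
\end{equation}

\smallskip
\underline{Step 2: Upper bound on $\Omega(S)$.}
Let $\omega\in\Omega(S)$ and let $\psi$ be a real unit vector. Summation by parts and completing the square give
\begin{align*}
\langle\psi,(H_\omega-4)\psi\rangle
&=\sum_{x,j}\Bigl(-\bigl(\partial_j\psi(x)\bigr)^2+\lambda F_j(x)\,\partial_j\psi(x)\bigl(\psi(x)+\psi(x+e_j)\bigr)\Bigr)\\
&\le\lambda^2\sum_xf(x)\psi(x)^2,
\end{align*}
where $f(x):=\frac12\sum_j\bigl(F_j(x)^2+F_j(x-e_j)^2\bigr)$. Note that $\langle f\rangle=\langle|F|^2\rangle$.

If the left side is non-negative, then $\|\nabla\psi\|^2\le\lambda\|v\|_\infty$, and so $\|\nabla(\psi^2)\|_{\ell^1}=O(\sqrt\lambda)$. Replacing $f$ by its averages over squares of side $L$ then changes $\sum f\psi^2$ by $O(L\sqrt\lambda)$. Letting first $\lambda\to0$ and then $L\to\infty$, we obtain
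\begin{equation}\label{eq:upper}
\limsup_{\lambda\downarrow0}\lambda^{-2}(\max\Sigma-4)\le\langle|F|^2\rangle .
\end{equation}

\smallskip
\underline{Step 3: Lower bound on $\xi$.}
Let $\Phi\in C_c^\infty(\R^2)$ be real with $\int\Phi^2=1$, and denote its partial derivatives by $\Phi_1,\Phi_2$. Put $\phi(x)=\Phi(\lambda x)$ and $\psi=(1+\lambda u)\phi$, with $u$ evaluated along $\xi$. Both half-planes of $\xi$ are legal. Hence, for locally constant $f$ and $\Psi\in C_c(\R^2)$,
\[
\lambda^2\sum_xf(x)\Psi(\lambda x)\to\langle f\rangle\int\Psi\qquad\text{as }\lambda\to0 .
\]
On the $O(\lambda^{-2})$ relevant sites we have $\partial_j\psi(x)=\lambda\Phi_j(\lambda x)+\lambda\phi(x)\partial_ju(x)+O(\lambda^2)$. Since $\langle\partial_ju\rangle=0$, it follows that
\begin{gather*}
\lambda^2\|\psi\|^2\to1,\qquad
\|\nabla\psi\|^2\to\int(\Phi_1^2+\Phi_2^2)+\langle|\nabla u|^2\rangle,\\
\lambda\sum_xV(\psi^2-\phi^2)\to2\langle Vu\rangle .
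\end{gather*}

The tables of $\xi$ define a bounded field $\tilde F$ with $V=\nabla^*\tilde F+V1_{\{-2\le x_1\le-1\}}$. Outside a fixed strip, $\tilde F$ agrees with $F^0$. The divergence term contributes $\lambda\sum\tilde F\cdot\nabla(\phi^2)$ to $\lambda\sum V\phi^2$, and this tends to $\sum_j\langle F^0_j\rangle\int2\Phi\Phi_j=0$. Each block $S(\rr)$ has height $2$, and $V$ sums to $2q$ over it. Therefore $\lambda\sum V\phi^2\to q\int\Phi(0,t)^2\,dt$. Altogether,
\[
\liminf_{\lambda\downarrow0}\frac{\max\sigma(H_\xi)-4}{\lambda^2}
\ge2\langle Vu\rangle-\langle|\nabla u|^2\rangle+q\int\Phi(0,t)^2\,dt-\int(\Phi_1^2+\Phi_2^2).
\]
Let $\Phi(s,t)$ approximate the product of $e^{-q|s|/2}$ and a slowly varying function of $t$. The last two terms together then approach $q^2/4$. By \eqref{eq:dual} and \eqref{eq:upper}, and since $\eps$ was arbitrary,
\[
\liminf_{\lambda\downarrow0}\frac{\max\sigma(H_\xi)-\max\Sigma}{\lambda^2}\ge\frac{q^2}4>0 .
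\]
This proves \eqref{eq:goal} for small $\lambda$.
\end{proof}

\subsection{Strong coupling}
Here the pollution may lie in interior gaps of $\Sigma$, so we apply Lemma~\ref{lem:bands} directly.

\begin{proof}[Proof of Theorem~\ref{thm:table}(c)]
Let $v(\rr)=0$ and $|v(c)|\ge\delta$ for $c\ne\rr$, with $\delta$ large. Put $J:=\{E\mid2.002\le|E|\le2.17\}$, so that $\Leb(J)=0.336$.

Consider a restriction of some $H_\omega$ to a set in which no two $\rr$-sites are horizontal neighbors. The adjacency operator on its $\rr$-sites has norm at most $2$. For $|E|\le3$, the block of $H_\omega-E$ on the other sites has an inverse of norm at most $(\delta-7)^{-1}$. The Schur complement on the $\rr$-sites is therefore invertible if $2+16/(\delta-7)<|E|\le3$. So for large $\delta$, the set $J$ has distance at least $10^{-3}$ from $\Sigma$ and from the spectra of all restrictions of $H_\xi^\out$, where $R=1$. Thus Lemma~\ref{lem:bands} applies to $H_\xi$ with constants independent of $v$. Fix $n\ge\max\{2,n_0\}$ so large that the error in part (b) of that lemma is below $10^{-3}$.

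Let $\Delta_{\mathcal C}$ be the adjacency operator of the comb. Eliminating the teeth from $\Delta_{\mathcal C}\phi=E\phi$ leaves a Schr\"odinger equation on $\Z$ with the $3$-periodic potential $(1/E,0,0)$. Its discriminant $E^3-4E+1/E$ is odd in $E$. On $[2,2.17]$ it increases from $0.5$ to $1.999\ldots<2$. Hence $J\subseteq\sigma(\Delta_{\mathcal C})$.

For $\phi\in\ell^2(\mathcal C)$, the vector $f:=(1-1_{\mathcal C})\Delta\phi$ is supported on sites with $|x_1|\le2$ and $|v\circ\xi|\ge\delta$. Define $\psi:=\phi-f/(v\circ\xi)$, where the quotient is zero off these sites. Then $\|\psi\|\ge\|\phi\|$, and for $E\in J$,
\[
\|(H_\xi-E)\psi\|\le\|(\Delta_{\mathcal C}-E)\phi\|+\frac{28}\delta\|\phi\| .
\]
So $J$ lies in the closed $28/\delta$-neighborhood of $\sigma(H_n)$, where $H_n$ is the restriction of $H_\xi$ to $\Lambda_n$. This spectrum has at most $N_n=6\cdot4^n$ bands. We conclude that
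\[
\Leb(\Pi(\Delta+v))\ge\Leb(\sigma(H_\xi)\cap J)\ge0.336-0.001-\frac{56N_n}{\delta},
\]
which exceeds $1/3$ for large $\delta$.
\end{proof}

\end{document}
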